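\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\val}{val}
\newcommand{\G}{\mathrm{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}_0}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an Ext branching law]{A short proof of a non-tempered Ext branching law for the $p$-adic general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

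\begin{abstract}
Suppose that representations $\pi_1$ of $\GL_n(F)$ and $\pi_2$ of $\GL_{n-1}(F)$, over a non-archimedean local field $F$, are products of discrete series and Aubert-Zelevinsky duals of discrete series. Qadri proved that $\Ext^*_{\GL_{n-1}(F)}(\pi_1,\pi_2)\neq 0$ exactly when the pair is strong $\Ext$ relevant. We give a direct proof. Necessity follows from cuspidal supports alone. Sufficiency follows by twisting the pair into general position, and this also locates a degree in which $\Ext$ is non-zero.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a non-archimedean local field and $\G_n=\GL_n(F)$. Given irreducible representations $\pi_1$ of $\G_n$ and $\pi_2$ of $\G_{n-1}$, the $\Ext$ branching problem of D. Prasad \cite{pr18} asks when $\Ext^*_{\G_{n-1}}(\pi_1,\pi_2)$ is non-zero. For generic representations only $\Hom$ survives, by Chan and Savin \cite{cs21}. For representations of Arthur type, Gan, Gross and Prasad \cite{ggp20} conjectured a criterion for the non-vanishing of $\Hom$. Gurevich \cite{gu22} proved its necessity and Chan \cite{ch22} proved it in full. Qadri \cite{qa} then found a criterion for $\Ext$ on a subclass of these representations. The purpose of this paper is to give a simpler proof of Qadri's theorem.

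We recall the statement. Let $\rho$ be a unitary cuspidal representation with Langlands parameter $\phi$, and let $V_a$ be the $a$-dimensional irreducible representation of $\SL_2(\C)$. We write $u_\rho(a,b)$ for the Speh representation with Arthur parameter $\phi\otimes V_a\otimes V_b$, where the Arthur $\SL_2$ acts on $V_b$. When $ab=0$ this means the trivial representation $\one$ of $\G_0$. A representation of Arthur type is a product of Speh representations. It is irreducible, does not depend on the order of the factors, and determines the factors other than $\one$. The following is \cite[Definitions 1.1 and 1.2]{qa}, written one irreducible summand at a time.

\begin{definition}\label{def:relevance}
Representations $\pi_1$ and $\pi_2$ of Arthur type are \emph{strong $\Ext$ relevant} if one can write
\[ \pi_1=X_1\times\cdots\times X_r,\qquad \pi_2=Y_1\times\cdots\times Y_r, \]
where each unordered pair $\{X_j,Y_j\}$ has the form $\{u_\rho(a,b),u_\rho(a,b-1)\}$ or $\{u_\rho(a,b),u_\rho(b-1,a)\}$ with $a,b\geq1$. We call such a presentation a \emph{matching}.
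\end{definition}

The discrete series are the representations $Q_\rho(m)=u_\rho(m,1)$, and their Aubert-Zelevinsky duals are the $Z_\rho(m)=u_\rho(1,m)$. If $\pi_1$ and $\pi_2$ have only such factors, then $b\geq2$ forces $a=1$ in Definition \ref{def:relevance}. The pairs allowed in a matching are therefore
\begin{enumerate}
\item[(I)] $\{Q_\rho(m),\one\}$ with $m\geq1$;
\item[(II)] $\{Z_\rho(m),Z_\rho(m-1)\}$ with $m\geq2$;
\item[(III)] $\{Z_\rho(m),Q_\rho(m-1)\}$ with $m\geq2$.
\end{enumerate}
We define the \emph{degree} of the matching to be the sum of $m-2$ over its pairs of type (III).

\begin{theorem}\label{thm:main}
Let $\pi_1$ and $\pi_2$ be representations of $\G_n$ and $\G_{n-1}$ which are products of representations of the form $Q_\rho(m)$ and $Z_\rho(m)$. Then
\[ \Ext^i_{\G_{n-1}}(\pi_1,\pi_2)\neq0 \]
for some $i\geq0$ if and only if $\pi_1$ and $\pi_2$ are strong $\Ext$ relevant. In that case one may take $i$ to be the degree of any matching.
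\end{theorem}

The equivalence is \cite[Theorem 1.2]{qa}. The last sentence is a by-product of our proof.

\subsection{Remarks on the Proof}
The proof in \cite{qa} removes factors one at a time, following \cite{ch22}. The inductive step uses Chan's coarse filtration, his transfer and replacement lemmas, and three lemmas on extensions of induced modules of possibly infinite length. These three use the K\"unneth formula and, in one case, the duality theorem of Nori and Prasad. The base of the induction is the generic branching law. Chan and Qadri \cite{cq26} have since proved sufficiency for all pairs of Arthur type. They do so through an embedding theorem for $\Ext$ under parabolic induction, obtained with Hecke algebras and completed categories.

Our proof of Theorem \ref{thm:main} uses none of these results and has no induction on the factors. We work with the ordinary Bernstein-Zelevinsky filtration and make two observations.
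\begin{enumerate}
\item If any one piece of the filtration has the cuspidal support needed to contribute, then a matching exists. Indeed, each factor defines an arrow between two integers, and equality of supports says that these arrows fall into cycles. A matching is read off by going round each cycle.
\item Given a matching, twist each of its pairs by its own unramified character. For twists in general position exactly one piece of the filtration contributes, so nothing can cancel. Non-vanishing of $\Ext^i$ is a closed condition, so it persists at the trivial twist.
\end{enumerate}
Apart from the theory of Bernstein and Zelevinsky, we need only the standard facts about the Bernstein decomposition listed in Section \ref{ss:bernstein}.

The three lemmas which support these observations are not new in substance. Comparison of derivatives along the filtration (Lemma \ref{lem:balanced}) is the method of \cite{pr18}, \cite[Section 5]{ggp20}, \cite{cs21} and \cite{gu22}. For generalized Steinberg representations, Lemma \ref{lem:same} is contained in the work of Orlik \cite{or05} and Dat \cite{da06}. The variation of $\Ext$ in families, including its semicontinuity (Lemma \ref{lem:closed}), has been studied for spherical varieties by Aizenbud and Sayag \cite{as20} and by Cai and Fan \cite{cf23}. The route to finite generation that we take in that lemma is indicated in \cite[Section 1]{pr23}. We prove all three lemmas below. The contribution of this paper lies in (1) and (2).

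\subsection{Organization of the Paper}
Section \ref{s:prelim} states the results that we quote. Sections \ref{s:same} and \ref{s:reduction} contain the three lemmas. Necessity is proved in Section \ref{s:necessity} and sufficiency in Section \ref{s:sufficiency}. Section \ref{s:final}, which is not needed for Theorem \ref{thm:main}, recovers the branching theorem of \cite{cq26} by the same method.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic Notations}
Representations are smooth and complex. We write $\times$ for normalized parabolic induction, $\pi^\vee$ for the contragredient, and $\nu=|\det|_F$. For a cuspidal $\rho$ and $b-a\in\Z_{\geq0}$, the segment $[a,b]_\rho$ is the set $\{\nu^a\rho,\nu^{a+1}\rho,\dots,\nu^b\rho\}$. The irreducible submodule and the irreducible quotient of $\nu^a\rho\times\cdots\times\nu^b\rho$ are denoted by $Z[a,b]_\rho$ and $Q[a,b]_\rho$. We also allow the empty segment $[a,a-1]_\rho$, for which both are $\one$. These representations are said to be of \emph{segment type}. Both $Z_\rho(m)$ and $Q_\rho(m)$ have the segment $[\frac{1-m}2,\frac{m-1}2]_\rho$.

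\subsection{On Derivatives and the Bernstein-Zelevinsky Filtration}
Let $\psi_k$ be a non-degenerate character of the upper unitriangular subgroup $U_k\subset\G_k$, and put $\Gamma_k=\cind_{U_k}^{\G_k}\psi_k$. For a representation $\pi$ of $\G_n$, the derivative $\pi^{(k)}$ is the space of $(U_k,\psi_k)$-coinvariants of the normalized Jacquet module of $\pi$ on $\G_{n-k}\times\G_k$. It is a representation of $\G_{n-k}$, exact in $\pi$ and independent of $\psi_k$. For $\pi$ of finite length, the left derivative is ${}^{(k)}\pi=((\pi^\vee)^{(k)})^\vee$.

The two filtrations below exist for arbitrary smooth representations and are functorial \cite[3.5, 4.13, 4.14]{bz77}.
\begin{enumerate}
\item[(D1)] $\pi|_{\G_{n-1}}$ has a filtration with quotients $\nu^{1/2}\pi^{(k)}\times\Gamma_{k-1}$, for $1\leq k\leq n$.
\item[(D2)] $(\pi\times\pi')^{(k)}$ has a filtration with quotients $\pi^{(p)}\times\pi'^{(k-p)}$, for $0\leq p\leq k$.
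\end{enumerate}
Taking contragredients gives (D2) for left derivatives. The same device and \cite[3.5, 9.6]{ze80} give the following.
\begin{enumerate}
\item[(D3)] The non-zero derivatives and left derivatives of a representation of segment type are
\[
\begin{array}{c|c|c|l}
 & \text{derivatives} & \text{left derivatives} & \\ \hline
Z[a,b]_\rho & Z[a,b-p]_\rho & Z[a+p,b]_\rho & 0\leq p\leq\min(1,b-a+1)\\
Q[a,b]_\rho & Q[a+p,b]_\rho & Q[a,b-p]_\rho & 0\leq p\leq b-a+1.
\end{array}
\]
\end{enumerate}
Finally, if $\tau$ and $\pi$ are representations of finite length of $\G_m$ and $\G_{m+k}$, then
\begin{equation}\label{eq:adjoint}
\Ext^i_{\G_{m+k}}(\tau\times\Gamma_k,\pi)\cong\Ext^i_{\G_m}(\tau,{}^{(k)}\pi)
\end{equation}
(see \cite{cs21,gu22}). Indeed, by the symmetry $\Ext^i(V,W^\vee)\cong\Ext^i(W,V^\vee)$ the two sides are $\Ext^i(\pi^\vee,(\tau\times\Gamma_k)^\vee)$ and $\Ext^i((\pi^\vee)^{(k)},\tau^\vee)$. These agree by Frobenius reciprocity, since $(\tau\times\Gamma_k)^\vee$ is smoothly induced from $\tau^\vee\otimes\psi_k^{-1}$.

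\subsection{The Bernstein Decomposition}\label{ss:bernstein}
The first two facts below hold for every reductive $p$-adic group and are due to Bernstein (\cite{be84}; see also \cite[Chapter VI]{re10}). The third is due to Bushnell and Henniart \cite{bh03}.
\begin{enumerate}
\item[(B1)] Every representation is functorially the direct sum of its Bernstein components, which are indexed by cuspidal supports up to unramified twist. All $\Ext$ groups between irreducible representations with different cuspidal supports vanish.
\item[(B2)] Finite generation passes to subrepresentations and is preserved by parabolic induction.
\item[(B3)] Each Bernstein component of $\Gamma_k$ is finitely generated.
\end{enumerate}

\subsection{Multiplicity Free Cuspidal Supports}\label{ss:regular}
Let $S$ be a finite set of pairwise non-isomorphic cuspidal representations. Join $\rho$ to $\nu\rho$ whenever both lie in $S$. The resulting graph is a disjoint union of paths. An ordering of $S$ induces an orientation of it, in which each edge points from the earlier vertex to the later one.

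By \cite[Section 2]{ze80}, the irreducible representations with cuspidal support $S$ are indexed by the orientations $o$ of this graph, as follows. For an ordering $(\rho_1,\dots,\rho_t)$ of $S$, the representation $\rho_1\otimes\cdots\otimes\rho_t$ occurs in the corresponding Jacquet module of $\omega(o)$ once if the ordering induces $o$, and otherwise does not occur. For a segment, $Z[a,b]_\rho$ has every edge pointing towards the larger exponent, and $Q[a,b]_\rho$ towards the smaller one.

By the geometric lemma, the orderings which occur in a product are the shuffles of those which occur in the factors. This has the following consequence.
\begin{enumerate}
\item[(R)] If $S=S_1\sqcup S_2$ and $o_1,o_2$ are orientations on $S_1,S_2$, then the composition factors of $\omega(o_1)\times\omega(o_2)$ are the $\omega(o)$ with $o$ extending $o_1$ and $o_2$, each occurring once.
\end{enumerate}

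\section{A Lemma on Extensions on the Same Group}\label{s:same}

\begin{lemma}\label{lem:same}
If two orientations $o$ and $o'$ on $S$ differ on exactly $d$ edges, then $\Ext^d(\omega(o),\omega(o'))\neq0$.
\end{lemma}

\begin{proof}
This is clear for $d=0$. Otherwise choose an edge $e$ on which they differ, and let $o''$ be $o'$ with $e$ reversed. Write $S=S_1\sqcup S_2$ so that $e$ is the only edge between $S_1$ and $S_2$, and $o'$ directs it from $S_1$ to $S_2$. By (R), the composition factors of $I=\omega(o'|_{S_1})\times\omega(o'|_{S_2})$ are $\omega(o')$ and $\omega(o'')$.

No ordering which induces $o$ or $o''$ lists $S_1$ before $S_2$. So no constituent of a Jacquet module of $\omega(o)$ or $\omega(o'')$ has cuspidal support $(S_1,S_2)$. Frobenius reciprocity and (B1) give
\[ \Ext^*(\omega(o''),I)=0,\qquad \Ext^*(\omega(o),I)=0. \]
By the first equality $\omega(o'')$ is not a submodule of $I$, so we have an exact sequence $0\to\omega(o')\to I\to\omega(o'')\to0$. By the second, $\Ext^d(\omega(o),\omega(o'))\cong\Ext^{d-1}(\omega(o),\omega(o''))$. We conclude by induction on $d$.
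\end{proof}

\section{Two Reduction Lemmas}\label{s:reduction}

In this section $\pi_1=X_1\times\cdots\times X_r$ and $\pi_2=Y_1\times\cdots\times Y_s$ are representations of $\G_n$ and $\G_{n-1}$ whose factors are of segment type.

\subsection{Reduction to Derivatives}
For $k\in\Z_{\geq0}^r$ and $l\in\Z_{\geq0}^s$ put
\[ A_k=\nu^{1/2}X_1^{(k_1)}\times\cdots\times\nu^{1/2}X_r^{(k_r)},\qquad B_l={}^{(l_1)}Y_1\times\cdots\times{}^{(l_s)}Y_s. \]
By (D3), each of these is zero or a product of irreducible representations, and in the second case it has a well defined cuspidal support. We call $(k,l)$ \emph{balanced} if $A_k$ and $B_l$ are non-zero and have the same cuspidal support.

\begin{lemma}\label{lem:balanced}
If no $(k,l)$ is balanced, then $\Ext^*_{\G_{n-1}}(\pi_1,\pi_2)=0$. If exactly one $(k,l)$ is balanced, then $\Ext^i_{\G_{n-1}}(\pi_1,\pi_2)\cong\Ext^i(A_k,B_l)$ for all $i$.
\end{lemma}

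\begin{proof}
Write $|k|=\sum k_j$. By (D1) and (D2), $\pi_1|_{\G_{n-1}}$ has a finite filtration with quotients $A_k\times\Gamma_{|k|-1}$, one for each $k$ with $|k|\geq1$. By \eqref{eq:adjoint},
\[ \Ext^i_{\G_{n-1}}(A_k\times\Gamma_{|k|-1},\pi_2)\cong\Ext^i(A_k,{}^{(|k|-1)}\pi_2). \]
In turn ${}^{(|k|-1)}\pi_2$ has a filtration with quotients $B_l$, one for each $l$ with $|l|=|k|-1$. Every balanced $(k,l)$ appears here, because $A_k$ and $B_l$ are then representations of the same group. For all other $(k,l)$ we have $\Ext^*(A_k,B_l)=0$ by (B1). Both claims follow from the long exact sequences.
\end{proof}

\subsection{Reduction to General Position}
Suppose now that $r=s$. For $w\in\C^\times$ let $\chi_w(g)=w^{\val\det g}$, and for $z\in(\C^\times)^r$ put
\[ \pi_1(z)=\chi_{z_1}X_1\times\cdots\times\chi_{z_r}X_r,\qquad \pi_2(z)=\chi_{z_1}Y_1\times\cdots\times\chi_{z_r}Y_r. \]

\begin{lemma}\label{lem:closed}
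For each $i$, the set of $z$ with $\Ext^i_{\G_{n-1}}(\pi_1(z),\pi_2(z))\neq0$ is closed in $(\C^\times)^r$.
\end{lemma}

\begin{proof}
We shall compute these groups by a complex of finite dimensional spaces which varies algebraically with $z$. Put $G=\G_{n-1}$ and $R=\C[t_1^{\pm1},\dots,t_r^{\pm1}]$, and let $\mathcal O$ be the ring of integers of $F$. A smooth $R[G]$-module is the same as a representation of the reductive group $G\times(F^\times)^r$ which is trivial on $(\mathcal O^\times)^r$. Hence (B2) applies to such modules.

Let $\widetilde X_j=X_j\otimes\C[t_j^{\pm1}]$, with $g$ acting by $X_j(g)\otimes t_j^{\val\det g}$. In the compact picture, $\widetilde X_1\times\cdots\times\widetilde X_r$ is the free $R$-module $\pi_1\otimes R$, and its specialization at $t=z$ is $\pi_1(z)$. Restrict it to $G$, and let $V$ be its summand in the Bernstein component $\mathfrak s$ which contains all the $\pi_2(z)$. Then $V$ is projective over $R$.

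We claim that $V$ is finitely generated over $R[G]$. The filtrations (D1) and (D2) are functorial, so they respect the action of $R$. Thus $V$ has a finite filtration whose quotients are the $\mathfrak s$-components of the modules
\[ \nu^{1/2}\widetilde X_1^{(k_1)}\times\cdots\times\nu^{1/2}\widetilde X_r^{(k_r)}\times\Gamma_{|k|-1}. \]
Here $\widetilde X_j^{(k_j)}=X_j^{(k_j)}\otimes\C[t_j^{\pm1}]$ is generated by one vector under its group and $t_j^{\pm1}$, by (D3). Only finitely many Bernstein components of $\Gamma_{|k|-1}$ contribute to $\mathfrak s$, since their cuspidal supports must, up to unramified twists, be part of that of $\mathfrak s$. The claim now follows from (B3) and (B2).

By (B2), $V$ has a resolution $P_\bullet\to V$ in which each $P_i$ is a finite sum of modules $R\otimes\cind_K^G\C$, with $K$ open in $\GL_{n-1}(\mathcal O)$. All its terms, and $V$, are projective over $R$, so it stays exact on specializing at $t=z$. We obtain a projective resolution $P_\bullet(z)$ of the $\mathfrak s$-component of $\pi_1(z)|_G$. Hence $\Ext^*_G(\pi_1(z),\pi_2(z))$ is the cohomology of $C^\bullet=\Hom_G(P_\bullet(z),\pi_2(z))$.

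Each $C^i$ is a finite sum of finite dimensional spaces $\pi_2(z)^K$. In the compact picture these spaces do not depend on $z$, and $\pi_2(z)(g)v$ is a Laurent polynomial in $z$ for fixed $g$ and $v$. So the differentials $\partial^i(z)$ are matrices of Laurent polynomials. The set in question is given by
\[ \operatorname{rank}\partial^{i-1}(z)+\operatorname{rank}\partial^{i}(z)<\dim C^i, \]
which is a closed condition.
\end{proof}

\section{Proof of one direction of Theorem \ref{thm:main}}\label{s:necessity}

\begin{theorem}\label{thm:necessity}
Let $\pi_1$ and $\pi_2$ be as in Theorem \ref{thm:main}. If $\Ext^*_{\G_{n-1}}(\pi_1,\pi_2)\neq0$, then they admit a matching.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:balanced} there is a balanced $(k,l)$. The sets $\{\nu^x\rho: x\in\mathbb R\}$ are disjoint for distinct unitary cuspidal $\rho$. We may therefore fix $\rho$ and consider only the factors built on $\rho$. We write a cuspidal factor as $Q_\rho(1)$, so that $m\geq2$ in every factor $Z_\rho(m)$.

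\textbf{Step 1: The graph.} We draw one arrow for each factor, on the vertex set $\Z$. A factor of $\pi_1$ contributes a possibly empty segment $[a,b]_\rho$ to $A_k$, and its arrow is $2a-1\to2b+1$. A factor of $\pi_2$ contributes a possibly empty segment $[a,b]_\rho$ to $B_l$, and its arrow is $2b+1\to2a-1$.

Let $\mu(x)$ be the multiplicity of $\nu^x\rho$ in the common cuspidal support of $A_k$ and $B_l$. The number of arrows of $\pi_1$ leaving a vertex $v$, minus the number entering it, is $\mu(\frac{v+1}2)-\mu(\frac{v-1}2)$. For the arrows of $\pi_2$ it is the negative of this. So as many arrows enter each vertex as leave it. Hence the arrows can be partitioned into simple directed cycles, loops included, and it is enough to match the factors within each cycle.

\textbf{Step 2: Heights.} By (D3) the possible arrows are as follows, where $0\leq p\leq m$.
\[
\begin{array}{c|c|c}
 & \text{factor of }\pi_1 & \text{factor of }\pi_2\\ \hline
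Z_\rho(m) & 1-m\ \to\ m\pm1 & m\ \to\ 1-(m\pm1)\\
Q_\rho(m) & 1-m+2p\ \to\ m+1 & m-2p\ \to\ -m
\end{array}
\]
Define the \emph{height} of a vertex $v$ to be $\max(v,1-v)$. The table shows three things.
\begin{enumerate}
\item[(a)] The arrow of $Z_\rho(m)$ goes from height $m$ to height $m\pm1$.
\item[(b)] The arrow of $Q_\rho(m)$ goes from height at most $m+1$ to height $m+1$.
\item[(c)] If the arrow of $Z_\rho(m)$ starts where another arrow ends, then one of the two belongs to $\pi_1$ and the other to $\pi_2$. Indeed, an arrow ends at a positive vertex exactly when it belongs to $\pi_1$, while the arrow of $Z_\rho(m)$ starts at a positive vertex exactly when it belongs to $\pi_2$.
\end{enumerate}

\textbf{Step 3: Matching along a cycle.} Take a simple cycle with $t+1$ arrows, $t\geq0$. Its vertices have the same parity, whereas $v$ and $1-v$ do not. So its vertices have distinct heights. Start at the highest vertex, of height $M$ say. No arrow lowers the height by more than one, so the successive heights must be
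\[ M,\ M-1,\ \dots,\ M-t, \]
after which the last arrow returns to height $M$. By (a) and (b), the $t$ descending arrows belong to factors $Z_\rho(M),\dots,Z_\rho(M-t+1)$. The last arrow belongs to a factor $W$ which is either $Q_\rho(M-1)$ or, only if $t=1$, $Z_\rho(M-1)$. In the list
\[ W,\ Z_\rho(M),\ Z_\rho(M-1),\ \dots,\ Z_\rho(M-t+1), \]
any two neighbours form a pair of type (II) or (III). By (c), one of the two is a factor of $\pi_1$ and the other is a factor of $\pi_2$. If $t$ is odd, we pair off the whole list consecutively. If $t$ is even, then $W=Q_\rho(M-1)$. We pair it with $\one$ and pair off the other $t$ terms consecutively.
\end{proof}

\begin{remark}
For example, let the factors built on $\rho$ be $Z_\rho(4),Q_\rho(4)$ in $\pi_1$ and $Z_\rho(5),Z_\rho(3)$ in $\pi_2$. They can contribute the segments $[-1,1]_\rho,[0,2]_\rho$ and $[-1,2]_\rho,[0,1]_\rho$. The supports agree although no two segments do. The cycle is $5\to-3\to3\to-1\to5$, with heights $5,4,3,2$. It matches $Q_\rho(4)$ with $Z_\rho(5)$ and $Z_\rho(4)$ with $Z_\rho(3)$.
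\end{remark}

\section{Proof of other direction of Theorem \ref{thm:main}}\label{s:sufficiency}

\begin{theorem}\label{thm:sufficiency}
Let $\pi_1$ and $\pi_2$ be as in Theorem \ref{thm:main}. If they admit a matching of degree $d$, then $\Ext^d_{\G_{n-1}}(\pi_1,\pi_2)\neq0$.
\end{theorem}

\begin{proof}
Let $\pi_1=X_1\times\cdots\times X_r$ and $\pi_2=Y_1\times\cdots\times Y_r$ be the matching, with the $j$-th pair built on $\rho_j$. If all $|z_j|=1$, then $\pi_1(z)$ and $\pi_2(z)$ have a matching of the same shape, built on the unitary representations $\chi_{z_j}\rho_j$. Central characters show that $\chi_{z_j}\rho_j\cong\chi_{z_{j'}}\rho_{j'}$ holds for at most finitely many values of $z_j/z_{j'}$. So there are such $z$ arbitrarily close to $(1,\dots,1)$ for which the $\chi_{z_j}\rho_j$ are pairwise non-isomorphic. By Lemma \ref{lem:closed}, we may therefore assume that the $\rho_j$ are pairwise non-isomorphic.

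Now $(k,l)$ is balanced if and only if, for every $j$, the representations $\nu^{1/2}X_j^{(k_j)}$ and ${}^{(l_j)}Y_j$ are non-zero and have the same segment. We check from (D3) that this holds for exactly one $(k_j,l_j)$.

For a pair of type (I), both segments must be empty. This happens exactly when $Q_\rho(m)$ is differentiated completely.

For a pair of type (II) or (III), the segment coming from $Z_\rho(m)$ has length at least $m-1$, and the one coming from its partner has length at most $m-1$. So $Z_\rho(m)$ must be shortened and its partner must not be. The two segments then do agree. Both are $[1-\frac m2,\frac m2-1]_{\rho_j}$ if $Z_\rho(m)$ is $X_j$, and both are $[\frac{3-m}2,\frac{m-1}2]_{\rho_j}$ if it is $Y_j$.

Thus exactly one $(k,l)$ is balanced, and Lemma \ref{lem:balanced} gives
\[ \Ext^d_{\G_{n-1}}(\pi_1,\pi_2)\cong\Ext^d(A_k,B_l). \]
The common cuspidal support of $A_k$ and $B_l$ is multiplicity free. Its graph is the disjoint union of the segments just found, each with $m-2$ edges. By (R), $A_k$ and $B_l$ are irreducible. Their orientations agree on the segments from pairs of type (II) and are opposite on those from pairs of type (III). So they differ on exactly $d$ edges, and Lemma \ref{lem:same} completes the proof.
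\end{proof}

Theorems \ref{thm:necessity} and \ref{thm:sufficiency} together give Theorem \ref{thm:main}.

\section{A Final Remark}\label{s:final}

The argument of Section \ref{s:sufficiency} also shows that $\Ext^*_{\G_{n-1}}(\pi_1,\pi_2)\neq0$ for every strong $\Ext$ relevant pair of Arthur type. This is \cite[Conjecture 1.3]{qa}, first proved in \cite{cq26}. Here we quote more, writing $D$ for the Aubert-Zelevinsky involution.
\begin{enumerate}
\item The non-zero derivatives of $u_\rho(a,b)$ are irreducible. The highest one is $\nu^{-1/2}u_\rho(a,b-1)$, and the others have $\nu^{(a+b-2)/2}\rho$ in their cuspidal support \cite[Theorem 14]{lm14}.
\item $D(u_\rho(a,b))=u_\rho(b,a)$ \cite{ta86}.
\item If $\omega$ is irreducible and its cuspidal support has $c$ members, counted with multiplicity, then $\Ext^c(\omega,D(\omega))\neq0$ \cite[Theorem 2]{np20}.
\end{enumerate}
Section \ref{s:reduction} used only that the derivatives and left derivatives of the factors are irreducible or zero, so it applies to Speh factors.

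Take a matching, and suppose first that the $\rho_j$ are pairwise non-isomorphic. The exponents of the partner of $u_\rho(a,b)$ have absolute value at most $(a+b-3)/2$. By (1) and its contragredient, a balanced $(k,l)$ must take the highest derivative, or highest left derivative, of $u_\rho(a,b)$. It must then leave the partner undifferentiated. By (2), this choice gives $A_k=\alpha_1\times\cdots\times\alpha_r$ and $B_l=\beta_1\times\cdots\times\beta_r$ with $\beta_j\in\{\alpha_j,D(\alpha_j)\}$, so it is the unique balanced one.

By the geometric lemma, $\alpha_1\otimes\cdots\otimes\alpha_r$ is the only constituent of the Jacquet module of $A_k$ with the cuspidal support of $\beta_1\otimes\cdots\otimes\beta_r$, and it occurs once. Lemma \ref{lem:balanced}, Frobenius reciprocity and the K\"unneth formula for representations of finite length \cite[Section 3]{pr23} now give
\[ \Ext^*_{\G_{n-1}}(\pi_1,\pi_2)\cong\bigotimes_{j=1}^r\Ext^*(\alpha_j,\beta_j). \]
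By (3), this is non-zero in a degree which depends only on the shape of the matching. Lemma \ref{lem:closed} then removes the assumption on the $\rho_j$.

\end{document}
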